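\documentclass[draftclsnofoot,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm,algpseudocode}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Distributed Decision-Making with Unreliable Classification over Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents that are subject to one of two unknown models must learn which neighbors share their model before they can agree on a common objective. In this paper, we let each of these pairwise classifications fail independently with probability up to $\eta<1/2$, and we allow the topology to be arbitrary. We first construct link weights under which a semidefinite program corrects every error, in polynomial time and with high probability, on any network of $N$ agents whose edge connectivity is at least $(2+\alpha)\ln N/D$. Here $\alpha>0$ is fixed and $D=-\ln(2\sqrt{\eta(1-\eta)})$. No expansion is assumed, and no estimator of any complexity can lower the constant $2$. On each individual network, the method is asymptotically within a factor of two of the information-theoretic limit. We then develop a local recursion, with a state dimension that does not grow with $N$, that reaches the same solution from almost every starting point. Combined with diffusion adaptation, it lets all agents estimate the model that is observed by the majority.
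\end{abstract}

\section{Introduction}
Animal groups settle on one of several options even though each member acts on noisy local cues \cite{Sumpter}. Tu and Sayed \cite{Tu} brought this ability to adaptive networks \cite{Sayed}. In their formulation, the data at each agent arise from one of two unknown models, and the network must select a model and estimate it. Their solution has three layers. Each agent tests whether its neighbors observe the same model as itself. It uses the outcomes to interpret their preferences, to which it responds by a quorum rule. Finally, it runs a diffusion strategy that is modified to remove bias. Later works refined the tests and considered more models \cite{Zhao,Khawatmi}.

The analysis of the last two layers in \cite{Tu} presumes that the first has made no mistakes. One wrong test keeps the quorum rule from settling (see Lemma \ref{lem:quorum}), and the number of tests grows with the network. The tests are redundant, however: every cycle contains an even number of links that join different models. We ask how much unreliability this redundancy can absorb on a given topology, and whether a tractable procedure can exploit it.

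Recovering binary labels from noisy comparisons is also known as synchronization over $\mathbb{Z}_2$, or decoding from censored edge measurements. Efficient methods attain the exact threshold on Erd\H{o}s--R\'enyi graphs \cite{Abbe,Bandeira,Hajek} and on rings, lines, and grids \cite{ChenLocal}. On general graphs, the guarantees for exact recovery by convex relaxation depend on a spectral gap or a Cheeger constant \cite{Abbe,Bello}, which is tiny for networks that are spread over a large region. The method of \cite{MMV} applies to any graph but controls the cost of the solution only approximately. On the other hand, Chen, Suh, and Goldsmith \cite{ChenSuh} showed that a minimum cut of order $\ln N/D$ suffices on \emph{every} graph, and Karger's count of small cuts \cite{Karger} gives the constant $2$. These last guarantees are for the maximum-likelihood estimator, whose computation is NP-hard in general. To our knowledge, no polynomial-time method was known to match them on all graphs, even up to a constant factor.

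We give such a method, and it attains the optimal constant (Theorems \ref{thm:main} and \ref{thm:cut}). Its guarantee also adapts to the topology: whenever any estimator succeeds with one test per link, ours succeeds with three, or with a single test that is slightly more than twice as informative (Theorem \ref{thm:all}). The same weights lead to a replacement for the quorum rule that reaches agreement despite the wrong tests (Theorems \ref{thm:local} and \ref{thm:diff}).

The new element is the choice of weights and the guarantee that follows from it. The tools come from earlier works. Certifying the relaxation by matrix concentration goes back to \cite{Abbe}, and the role of effective resistances in such bounds to \cite{Spielman}. Our link loads are those of \cite{Fujishige,Thorup}, and the procedure that fits conductances to them is adapted from \cite{Asadpour}. The resulting normalization is a variant of Forster's transform \cite{Forster}, which has been used for noise-tolerant regression \cite{DPT}. The directions by which we escape from spurious equilibria are those of \cite{Markdahl,McRae}.

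\section{Quorum Response under Classification Errors}
Consider $N\ge2$ agents joined by a set $E$ of $L$ undirected links. Parallel links are allowed and represent repeated tests. In any sum over links, $k$ and $l$ denote the two distinct endpoints of $e$. Agent $k$ observes one of two models $\{w_0^\circ,w_1^\circ\}$, and we set $x_k=+1$ or $x_k=-1$ accordingly. The vector $x$ is arbitrary. Since the models have no commonly known names, only the pair $\pm x$ can be learned.

\begin{assumption}[Connected network]\label{as1}
The network is connected. Its edge connectivity, i.e., the smallest number of links in a cut, is denoted by $\kappa$.
\end{assumption}

\begin{assumption}[Classification errors]\label{as2}
The test on link $e$ returns $y_e=x_kx_l\xi_e$. The variables $\xi_e\in\{+1,-1\}$ are independent and satisfy $\Pr(\xi_e=-1)\le\eta$, where $0<\eta<1/2$.
\end{assumption}

\noindent Both assumptions are in force throughout. The error probabilities may differ between links and may depend on $x$. Independence holds when separate tests use separate data. It is an idealization for the scheme in \cite{Tu}, where an agent reuses one statistic on all its links. Some restriction on dependence is unavoidable, because an agent whose tests are all wrong looks exactly like an agent with the other model. We measure the quality of a test by
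\begin{equation}\label{eq:D}
 D\triangleq-\ln\big(2\sqrt{\eta(1-\eta)}\big),\qquad
 s\triangleq\tfrac12\ln\tfrac{1-\eta}{\eta}.
\end{equation}
Note that $\mathbb{E}e^{-s\xi_e}\le(1-\eta)e^{-s}+\eta e^{s}=e^{-D}$.

In the quorum rule of \cite{Tu}, agent $k$ interprets the preference of each neighbor through the outcome $y_e$. If $n$ of the $n_k$ members of its neighborhood (itself included) appear to agree with it, it keeps its preference with probability $n^K/[n^K+(n_k-n)^K]$, where $K>0$.

\begin{lem}\label{lem:quorum}
Suppose there is one test per pair of neighbors, the outcomes are held fixed, and at least one is wrong. Then the probability that the quorum rule settles permanently on a common model is zero.
\end{lem}
\begin{proof}
Whenever all agents prefer the same model, an endpoint of a wrong link has $n<n_k$. It therefore switches with a fixed positive probability.
\end{proof}

To correct the errors, we may look for the labels that satisfy the most tests. Given weights $\omega_e>0$, the standard relaxation of this problem is
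\begin{equation}\label{eq:sdp}
 \max_X\ \sum_e\omega_ey_eX_{k,l}\quad\text{subject to}\quad
 X\succeq0,\ \ X_{k,k}=1\ \text{ for all }k.
\end{equation}
Uniform weights do not make it exact, even on highly connected networks. Take a chain in which consecutive agents are joined by $b$ parallel links, so that $\kappa\ge b$. Divide the chain into stretches of $b+1$ hops and add one long link between the ends of each stretch. If the error rate is $\eta$ and $N/b\to\infty$, some long link is wrong with probability tending to one. Let $f_k$ rise linearly from $0$ to $1$ along its stretch and be constant on either side. Then
\begin{equation}\label{eq:example}
 \sum_e\xi_e(f_k-f_l)^2\le\frac{b}{b+1}-1<0.
\end{equation}
For small $t>0$, the Gram matrix of the vectors $x_k(\cos tf_k,\sin tf_k)$ therefore has a larger objective than $xx^T$. This happens even for $b\approx\sqrt N$.

\section{Modified Link Weights}
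In the example, a single link outweighs the entire stretch that it bypasses. We now choose the weights so that this influence is spread as evenly as the topology permits.

\subsection{Construction of the Weights}
Let $b_e\in\mathbb{R}^{N-1}$ be the signed incidence vector of link $e$ with the entry of agent $N$ deleted. For conductances $c_e>0$, introduce
\begin{equation}
 \mathcal{L}\triangleq\sum_ec_eb_eb_e^T\succ0,\qquad
 R_e\triangleq b_e^T\mathcal{L}^{-1}b_e,\qquad r_e\triangleq c_eR_e.
\end{equation}
Thus $R_e$ is the effective resistance between the endpoints of $e$, and $r_e$ is the leverage of the link.

Let $\ell\in\mathbb{R}^E$ be the point of least Euclidean norm in the convex hull of the indicator vectors of spanning trees. We call $\ell_e$ the \emph{load} of $e$. The loads are rational and can be computed in polynomial time by submodular minimization \cite{Fujishige,GLS}. Fix a rational $\epsilon\in(0,1)$ and proceed as follows:
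\begin{enumerate}
\item Start from $c_e=1$ for all links.
\item While some link has $r_e>(1+\epsilon/2)\ell_e$, multiply its conductance by $1-\epsilon/8$ and recompute the leverages.
\item Output the weights
\begin{equation}\label{eq:weights}
 \omega_e=1/R_e.
\end{equation}
\end{enumerate}
The weights depend only on the topology and on $\epsilon$.

To describe their effect, let $\mathcal{P}$ be a partition of the agents into $|\mathcal{P}|$ nonempty groups, and let $\partial\mathcal{P}$ be the set of links between different groups. Define
\begin{equation}\label{eq:tau}
 \tau_m\triangleq\min_{|\mathcal{P}|\ge m}\frac{|\partial\mathcal{P}|}{|\mathcal{P}|-1},
 \qquad m=2,\ldots,N.
\end{equation}
Every group has at least $\kappa$ boundary links, and every link in $\partial\mathcal{P}$ borders two groups. Hence
\begin{equation}\label{eq:taukappa}
 \tau_m\ge\kappa/2\quad\text{for all }m.
\end{equation}

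\begin{lem}\label{lem:weights}
Step 2) is executed at most $32L^2/\epsilon^2$ times. At termination, for every $\theta>0$,
\begin{equation}\label{eq:lev}
 \sum_er_ee^{-\theta/r_e}\le2\sum_{m=2}^N\exp\Big(-\frac{\theta\tau_m}{1+\epsilon/2}\Big).
\end{equation}
\end{lem}
\begin{proof}
See Appendix \ref{appA}.
\end{proof}

\subsection{Error Analysis}
Set $\delta\triangleq\epsilon D/(2s)$ and consider the event
\begin{equation}\label{eq:event}
 \mathcal{S}:\quad\sum_e\omega_e\xi_e(f_k-f_l)^2\ \ge\ \delta\sum_e\omega_e(f_k-f_l)^2
 \quad\text{for all }f\in\mathbb{R}^N.
\end{equation}
It rules out (\ref{eq:example}) with a margin. The following is our main result.

\begin{thm}\label{thm:main}
For every connected network and every $x$, the weights (\ref{eq:weights}) satisfy
\begin{equation}\label{eq:Pu}
 \Pr(\mathcal{S}^c)\le P_u\triangleq2\sum_{m=2}^Ne^{-(1-\epsilon)D\tau_m}
 \le2Ne^{-(1-\epsilon)D\kappa/2}.
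\end{equation}
On the event $\mathcal{S}$, the matrix $xx^T$ is the unique solution of (\ref{eq:sdp}), and $\pm x$ is recovered in time polynomial in $L$ for fixed $\eta$ and $\epsilon$.
\end{thm}
\begin{proof}
See Appendix \ref{appB}.
\end{proof}

The bound quantifies the benefit of cooperation. Suppose each pair of neighbors repeats its test $T$ times, and let $L$ and $\kappa$ refer to the network before repetition. If every pair decides on its own, $T$ must be about $\ln L/D$ for all decisions to be right. By (\ref{eq:Pu}), about $2\ln N/(\kappa D)$ repetitions suffice when the decisions are made jointly.

\section{Distributed Decision-Making}
We next solve (\ref{eq:sdp}) by local exchanges. The binary preference of agent $k$ is replaced by a unit vector $g_{k,i}\in\mathbb{R}^p$, where
\begin{equation}\label{eq:p}
 p\triangleq\lfloor2/\delta\rfloor+2.
\end{equation}
This dimension depends only on $\eta$ and $\epsilon$. Let $\Omega_k$ be the total weight of the links at agent $k$. The vectors $\{g_{k,-1}\}$ are drawn independently and uniformly from the unit sphere, independently of the tests. For $i\ge0$,
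\begin{equation}\label{eq:rec}
 \phi_{k,i}=g_{k,i-1}+\frac{1}{4\Omega_k}\sum_{e=\{k,l\}}\omega_ey_e\,g_{l,i-1},\qquad
 g_{k,i}=\frac{\phi_{k,i}}{\|\phi_{k,i}\|},
\end{equation}
where the sum runs over the links at $k$. The normalization is well defined because $\|\phi_{k,i}\|\ge3/4$.

\begin{thm}\label{thm:local}
On the event $\mathcal{S}$, with probability one there is a unit vector $g^\circ$ such that
\begin{equation}
 g_{k,i}\to x_kg^\circ\quad\text{for all $k$ as }i\to\infty.
\end{equation}
Moreover, $g^\circ$ is uniformly distributed over the sphere.
\end{thm}
\begin{proof}
See Appendix \ref{appC}.
\end{proof}

Let $\hat x_{k,i}\in\{+1,-1\}$ be the sign of the first entry of $g_{k,i}$. The first entry of $g^\circ$ is nonzero with probability one. Hence, after finitely many iterations, the vector of these signs stays equal to $x$ or stays equal to $-x$. The agents then share a correct naming of the two models, although no agent knows which of its tests failed in advance.

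\section{Diffusion Strategy with Decision-Making}
We now return to the estimation task, under the data model of \cite{Tu}. Agent $k$ collects
\begin{equation}
 d_k(i)=u_{k,i}z_k^\circ+v_k(i),
\end{equation}
where $z_k^\circ$ is its observed model. The row regressors $u_{k,i}$ have covariance $R_{u,k}\succ0$. Regressors and noises have zero mean and finite variance, and are independent over time, over space, and of each other. We also take them to be independent of the tests and of $\{g_{k,-1}\}$. Let $A=[a_{l,k}]$ be a primitive doubly stochastic matrix supported on the neighborhoods $\mathcal{N}_k$. Algorithm \ref{alg} combines (\ref{eq:rec}) with a running average of the labels and with the modified diffusion strategy of \cite{Tu}.

\begin{algorithm}[t]
\caption{(Diffusion strategy with unreliable classification)}\label{alg}
\begin{algorithmic}
\State Compute the weights (\ref{eq:weights}) once. Initialize $w_{k,-1}=0$ and $h_{k,-1}=\hat x_{k,-1}$.
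\For{$i\ge0$ and every agent $k$}
\State 1) Update $g_{k,i}$ by (\ref{eq:rec}) and read off the label $\hat x_{k,i}$.
\State 2) Average the labels: $h_{k,i}=\sum_{l\in\mathcal{N}_k}a_{l,k}h_{l,i-1}+\hat x_{k,i}-\hat x_{k,i-1}$.
\State 3) Set the desired label to $q_{k,i}=+1$ if $h_{k,i}>-1/(2N)$, and to $q_{k,i}=-1$ otherwise.
\State 4) Adapt: $\psi_{k,i}=w_{k,i-1}+\mu_ku_{k,i}^T[d_k(i)-u_{k,i}w_{k,i-1}]$.
\State 5) Combine:
\[
 w_{k,i}=\sum_{l\in\mathcal{N}_k:\ \hat x_{l,i}=q_{k,i}}a_{l,k}\psi_{l,i}
 \ +\sum_{l\in\mathcal{N}_k:\ \hat x_{l,i}\ne q_{k,i}}a_{l,k}w_{l,i-1}.
\]
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:diff}
Let $0<\mu_k<2/\rho(R_{u,k})$ for all $k$, where $\rho(\cdot)$ is the spectral radius. With probability at least $1-P_u$ over the tests and the initial vectors, all agents eventually and permanently desire the same model, and this model is observed by at least half of them. Conditioned on such tests and initial vectors, every $w_{k,i}$ converges to that model in the mean.
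\end{thm}
\begin{proof}
On $\mathcal{S}$, the labels are eventually constant and correct by Theorem \ref{thm:local}. Step 2) preserves the identity $\sum_kh_{k,i}=\sum_k\hat x_{k,i}$, so every $h_{k,i}$ tends to the average of the final labels. This average is a multiple of $1/N$. Hence all $q_{k,i}$ eventually equal the majority label, with a tie resolved as $+1$.

Under the conditioning, the index sets in step 5) are deterministic and eventually constant. Theorem 1 of \cite{Tu} states that steps 4)--5) converge in the mean when $A$ is primitive, the step-sizes are as above, the labels are correct, and all agents desire a common model that some agent observes. It applies from the time at which the labels and the desired labels have settled.
\end{proof}

\section{Limits of Performance}
In this section, $x$ is uniformly distributed and every link has exactly the stated error rate. An \emph{estimator} is any rule that guesses $\pm x$ from the topology and the tests, with no limit on its complexity.

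\subsection{Networks of Given Connectivity}
\begin{thm}\label{thm:cut}
Fix $\eta\in(0,1/2)$ and $\alpha\in(0,1)$.
\begin{enumerate}
\item If $\epsilon\le\alpha/6$, then $P_u\le2N^{-\alpha/4}$ on every network with $D\kappa\ge(2+\alpha)\ln N$.
\item There are networks without parallel links, with $N\to\infty$ and $D\kappa=(2-\alpha+o(1))\ln N$, on which every estimator fails with probability tending to one.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{appD}.
\end{proof}
\noindent Thus $2\ln N/D$ is the sharp threshold on edge connectivity that guarantees exact recovery, and it is the same for polynomial-time estimators as for unrestricted ones.

\subsection{Individual Networks}
A particular network may permit recovery with far smaller connectivity, for instance when it has only a few bottlenecks. The first bound in (\ref{eq:Pu}) accounts for this. We write $D(\eta)$ to display the dependence in (\ref{eq:D}).

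\begin{thm}\label{thm:all}
Consider any sequence of connected networks on which some estimator succeeds with probability tending to one at a fixed error rate $\eta_0\in(0,1/2)$. Then $P_u\to0$ in each of the following cases:
\begin{enumerate}
\item the error rate is a fixed $\eta$ with $D(\eta)>2D(\eta_0)$;
\item the error rate remains $\eta=\eta_0$ and every test is performed three times.
\end{enumerate}
It suffices that $\epsilon$ be smaller than a positive constant that depends only on $\eta_0$ and $\eta$.
\end{thm}
\begin{proof}
See Appendix \ref{appE}.
\end{proof}

\section{Concluding Remarks}
Agreement on a common model does not require the pairwise classifications to be individually reliable. With suitable weights, the cycles of the network correct the errors in polynomial time, down to the optimal connectivity threshold and on every topology.

Some questions remain open. The threshold in Theorem \ref{thm:cut} is exact, but Theorem \ref{thm:all} leaves a factor of two for individual networks. On the special families in \cite{Bandeira,Hajek,ChenLocal}, the known results do not lose this factor, and we do not know whether it can be removed in general. The polynomial running time applies to the program (\ref{eq:sdp}). For the local recursion (\ref{eq:rec}) we have proved convergence but no rate. Finally, we have treated two models and a fixed topology that is known when the weights are designed.

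\appendices
\section{Proof of Lemma \ref{lem:weights}}\label{appA}
We begin with the loads. Write $\ell$ as a convex combination of tree indicators $1_T$ with positive coefficients. Minimality of the norm gives $\ell^T1_T\ge\ell^T\ell$ for every spanning tree. Equality must hold for the trees in the combination, so they are minimum spanning trees for the costs $\{\ell_e\}$.

Let $t_1>\cdots>t_J$ be the distinct values of the loads. Let $\mathcal{P}_j$ be the partition into the components formed by the links with $\ell_e<t_j$. Put $m_j=|\mathcal{P}_j|$ and $m_0=1$, and note that $m_J=N$. By Kruskal's algorithm, every minimum spanning tree has exactly $m_j-1$ links of cost at least $t_j$. Averaging over the trees gives
\begin{equation}\label{eq:levels}
 \sum_{e:\,\ell_e\ge t_j}\ell_e=m_j-1,\qquad
 \sum_{e:\,\ell_e=t_j}\ell_e=m_j-m_{j-1}.
\end{equation}
We have $m_{J-1}\le N-1$, since at least one link has load $t_J$. Hence $Lt_J\ge1$, i.e., $\ell_e\ge1/L$ for all $e$. In particular, $m_j>m_{j-1}$ for all $j$.

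Every link in $\partial\mathcal{P}_j$ has load at least $t_j$, so $|\partial\mathcal{P}_j|\le(m_j-1)/t_j$. It follows that $\tau_m\le1/t_j$ for $2\le m\le m_j$. For any $\beta>0$, (\ref{eq:levels}) now yields
\begin{equation}\label{eq:loadsum}
 \sum_e\ell_ee^{-\beta/\ell_e}=\sum_{j=1}^J(m_j-m_{j-1})e^{-\beta/t_j}
 \le\sum_{m=2}^Ne^{-\beta\tau_m}.
\end{equation}

To bound the number of steps, consider
\begin{equation}
 \Phi\triangleq\ln\det\mathcal{L}-\sum_e\ell_e\ln c_e.
\end{equation}
By the matrix-tree theorem,
\[
 \det\mathcal{L}=\sum_T\prod_{e\in T}c_e\ge\max_T\prod_{e\in T}c_e\ge\prod_ec_e^{\ell_e}.
\]
Hence $\Phi\ge0$ at all times. Initially $\Phi\le L$, because there are at most $2^L$ spanning trees. Put $a=\epsilon/8$. Multiplying $c_e$ by $1-a$ multiplies the determinant by $1-ar_e$. Each execution of step 2) therefore changes $\Phi$ by
\[
 \ln(1-ar_e)-\ell_e\ln(1-a)
 \le-a\Big(1+\frac\epsilon2\Big)\ell_e+a\Big(1+\frac\epsilon4\Big)\ell_e
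 \le-\frac{\epsilon^2}{32L}.
\]
This proves the first claim. At termination, $r_e\le(1+\epsilon/2)\ell_e$ for all $e$. Since $re^{-\theta/r}$ increases with $r$, (\ref{eq:lev}) follows from (\ref{eq:loadsum}) with $\beta=\theta/(1+\epsilon/2)$.

\section{Proof of Theorem \ref{thm:main}}\label{appB}
The vectors $n_e\triangleq\mathcal{L}^{-1/2}b_e/\sqrt{R_e}$ have unit norm and satisfy
\begin{equation}\label{eq:iso}
 \sum_er_en_en_e^T=I_{N-1}.
\end{equation}
Inequality (\ref{eq:event}) is unchanged when a constant is added to $f$, so we may take $f_N=0$. By (\ref{eq:weights}), $\omega_eb_eb_e^T=\mathcal{L}^{1/2}n_en_e^T\mathcal{L}^{1/2}$. Hence $\mathcal{S}$ is the event that
\[
 Y\triangleq\sum_e(\xi_e-\delta)n_en_e^T\succeq0.
\]
Outside this event, $\Tr e^{-sY}\ge1$.

We use the following inequality \cite[Lemma 3.4]{Tropp}. For finitely many independent, bounded, symmetric random matrices $Y_e$,
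\begin{equation}\label{eq:tropp}
 \mathbb{E}\Tr\exp\Big(\sum_eY_e\Big)\le\Tr\exp\Big(\sum_e\ln\mathbb{E}e^{Y_e}\Big).
\end{equation}
Take $Y_e=-s(\xi_e-\delta)n_en_e^T$. Since $n_en_e^T$ is an orthogonal projection,
\[
 \ln\mathbb{E}e^{Y_e}=\big(\ln\mathbb{E}e^{-s(\xi_e-\delta)}\big)n_en_e^T\preceq-\theta\,n_en_e^T,
 \qquad\theta\triangleq D-s\delta=(1-\epsilon/2)D.
\]
This is where (\ref{eq:weights}) matters: it makes the single parameter $s$ optimal for all links at once. Markov's inequality and the monotonicity of the trace exponential give
\begin{equation}\label{eq:trace}
 \Pr(\mathcal{S}^c)\le\Tr e^{-\theta W},\qquad W\triangleq\sum_en_en_e^T.
\end{equation}

Let $\{o_j\}$ be an orthonormal eigenbasis of $W$ and put $\pi_{j,e}=r_e(o_j^Tn_e)^2$. Then $\sum_e\pi_{j,e}=1$ by (\ref{eq:iso}), and $\sum_j\pi_{j,e}=r_e$. The $j$th eigenvalue of $W$ is $\sum_e\pi_{j,e}/r_e$. By Jensen's inequality,
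\begin{equation}
 \Tr e^{-\theta W}\le\sum_j\sum_e\pi_{j,e}e^{-\theta/r_e}=\sum_er_ee^{-\theta/r_e}.
\end{equation}
Lemma \ref{lem:weights}, the bound $(1-\epsilon/2)/(1+\epsilon/2)\ge1-\epsilon$, and (\ref{eq:taukappa}) give (\ref{eq:Pu}).

Now suppose that $\mathcal{S}$ holds. Let $X$ be feasible for (\ref{eq:sdp}), and write it as the Gram matrix of unit vectors $x_k\gamma_k$. Then $1-x_kx_lX_{k,l}=\|\gamma_k-\gamma_l\|^2/2$. Applying (\ref{eq:event}) to each coordinate of the $\gamma_k$ shows that the objective at $xx^T$ exceeds the objective at $X$ by
\begin{equation}\label{eq:gap}
 \sum_e\omega_e\xi_e(1-x_kx_lX_{k,l})\ge\delta\sum_e\omega_e(1-x_kx_lX_{k,l})\ge0.
\end{equation}
The middle expression vanishes only if all $\gamma_k$ coincide, because the network is connected. Hence $xx^T$ is the unique optimum.

If $X$ is within $\delta\min_e\omega_e/2$ of the optimal value, (\ref{eq:gap}) gives $x_kx_lX_{k,l}\ge1/2$ on every link. The signs of these entries then determine $\pm x$. By Lemma \ref{lem:weights}, the weights are rational numbers of polynomial bit length and are computed in polynomial time. The ellipsoid method finds a feasible point of (\ref{eq:sdp}) with additive error $\zeta$ in time polynomial in the input length and in $\ln(1/\zeta)$ \cite{GLS}. This completes the proof.

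\section{Proof of Theorem \ref{thm:local}}\label{appC}
Fix test outcomes in $\mathcal{S}$. Replacing each $g_k$ by $x_kg_k$ preserves the initial distribution and turns $y_e$ into $\xi_e$. We may therefore assume that $x_k=1$ for all $k$. Let $G$ be the matrix with rows $g_k^T$, let $\Omega=\operatorname{diag}\{\Omega_k\}$, and let $S$ be the symmetric matrix with zero diagonal and entries $S_{k,l}=\sum_{e=\{k,l\}}\omega_e\xi_e$. Denote the map (\ref{eq:rec}), which acts on a product of spheres, by $F$.

We rely on two published results.
\begin{enumerate}
\item[(a)] Let a polynomial have a gradient with Lipschitz constant less than one. Then projected gradient descent with unit step-size on a compact semialgebraic set converges from every starting point \cite[Sec. 5]{ABS}.
\item[(b)] Let $F$ be a $C^1$ map of a smooth manifold into itself whose derivative is everywhere nonsingular. Then the starting points whose orbits converge to a fixed point at which the derivative has an eigenvalue of modulus greater than one form a null set \cite[Theorem 2]{Lee}.
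\end{enumerate}

\emph{Convergence.} In the variable $H=2\Omega^{1/2}G$, recursion (\ref{eq:rec}) is projected gradient descent with unit step-size for the function
\[
 -\tfrac18\Tr\big(H^T\Omega^{-1/2}S\Omega^{-1/2}H\big)
\]
on the product of spheres of radii $2\sqrt{\Omega_k}$. The absolute row sums of $\Omega^{-1}S$ are at most one, so the gradient has Lipschitz constant at most $1/4$. By (a), every orbit converges. By continuity, its limit is a fixed point of $F$.

\emph{Nonsingularity.} Let $\dot G$ be a nonzero tangent vector, i.e., $\dot g_k\perp g_k$ for all $k$. Let $\Pi_k$ project onto the orthogonal complement of $\phi_k$. The derivative of $F$ maps $\dot G$ to the collection
\begin{equation}\label{eq:der}
 \frac{1}{\|\phi_k\|}\,\Pi_k\Big(\dot g_k+\frac{1}{4\Omega_k}\sum_lS_{k,l}\dot g_l\Big).
\end{equation}
Choose $k$ with $\|\dot g_k\|$ largest. Since $\|\phi_k-g_k\|\le1/4$, the angle between $\phi_k$ and $g_k$ has sine at most $1/4$. Hence $\|\Pi_k\dot g_k\|\ge\frac34\|\dot g_k\|$. The second term in the parentheses has norm at most $\frac14\|\dot g_k\|$, so (\ref{eq:der}) is nonzero.

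\emph{Instability of disagreement.} At a fixed point, $SG=\Lambda G$ for a diagonal matrix $\Lambda=\operatorname{diag}\{\lambda_k\}$, and $\|\phi_k\|=1+\lambda_k/(4\Omega_k)>0$. By (\ref{eq:der}), the derivative is then self-adjoint on the tangent space for the inner product weighted by $4\Omega+\Lambda$. Its Rayleigh quotient is
\[
 \frac{\Tr\,\dot G^T(4\Omega+S)\dot G}{\Tr\,\dot G^T(4\Omega+\Lambda)\dot G}.
\]
It thus has an eigenvalue greater than one as soon as $\Tr\,\dot G^T(S-\Lambda)\dot G>0$ for some tangent $\dot G$.

For $j=1,\ldots,p$, let $\dot g_k^{(j)}$ be the $j$th column of $I_p-g_kg_k^T$. Then
\[
 \sum_j\big(\dot g_k^{(j)}\big)^T\dot g_l^{(j)}=p-2+(g_k^Tg_l)^2.
\]
Write $\rho_e=g_k^Tg_l$. Using $\sum_k\lambda_k=\Tr G^TSG=2\sum_e\omega_e\xi_e\rho_e$, we obtain
\begin{align}
 \frac12\sum_j\Tr\,\dot G^{(j)T}(S-\Lambda)\dot G^{(j)}
 &=(p-1)\sum_e\omega_e\xi_e(1-\rho_e)-\sum_e\omega_e\xi_e(1-\rho_e^2)\notag\\
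 &\ge\big[(p-1)\delta-2\big]\sum_e\omega_e(1-\rho_e).
\end{align}
Here we bounded the first sum by applying (\ref{eq:event}) to each coordinate, and the second by $\xi_e(1-\rho_e^2)\le2(1-\rho_e)$. By (\ref{eq:p}), $(p-1)\delta>2$. Hence every fixed point at which the $g_k$ are not all equal has an eigenvalue greater than one.

By (b), with probability one the limit has all $g_k$ equal to a common vector $g^\circ$. Applying the same orthogonal transformation to all the vectors commutes with $F$ and preserves the initial distribution. Therefore $g^\circ$ is uniform.

\section{Proof of Theorem \ref{thm:cut}}\label{appD}
The first part follows from (\ref{eq:Pu}) and the inequality $(1-\alpha/6)(1+\alpha/2)\ge1+\alpha/4$.

For the second part, call a set of links \emph{reversed} if more than half of them are wrong, and let $\mathcal{F}$ be the event that some cut is reversed. Under the uniform prior, the error probability is minimized by choosing a labeling that satisfies the largest number of tests. On $\mathcal{F}$, changing the true labels on one side of a reversed cut strictly increases this number. Consequently,
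\begin{equation}\label{eq:map}
 \text{every estimator fails with probability at least }\Pr(\mathcal{F}).
\end{equation}
For $d\ge1$ and $j=\lfloor d/2\rfloor+1$, we have $\binom dj\ge2^d/(2(d+1))$ and $\eta^j(1-\eta)^{d-j}\ge\eta\,[\eta(1-\eta)]^{d/2}$. A given set of $d$ links is therefore reversed with probability at least
\begin{equation}\label{eq:pi}
 \pi(d)\triangleq\frac{\eta\,e^{-Dd}}{2(d+1)}.
\end{equation}

For an integer $b\to\infty$, arrange $m=\lceil e^{Db/(1-\alpha/2)}\rceil$ cliques of $2b+1$ agents in a ring. Join consecutive cliques by a bundle of $b$ distinct links. A cut that splits a clique has at least $2b$ links, any other cut contains at least two bundles, and any two bundles form a cut. Hence $\kappa=2b$. Since $N=m(2b+1)$, we have $D\kappa=(2-\alpha+o(1))\ln N$.

The bundles are reversed independently, and $m\pi(b)\to\infty$. With probability tending to one, at least two of them are reversed, and together they form a reversed cut. The claim follows from (\ref{eq:map}).

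\section{Proof of Theorem \ref{thm:all}}\label{appE}
Put $D_0=D(\eta_0)$, and evaluate $\mathcal{F}$ and $\pi(\cdot)$ at the rate $\eta_0$. By (\ref{eq:map}), $\Pr(\mathcal{F})\to0$. Since $\Pr(\mathcal{F})\ge\pi(\kappa)$, it follows that $\kappa\to\infty$.

Fix $\alpha\in(0,1)$. We claim that there is an $m_\star$, depending only on $\alpha$ and $\eta_0$, such that every network with $\Pr(\mathcal{F})\le1/2$ satisfies
\begin{equation}\label{eq:necessary}
 \tau_m\ge\frac{(1-\alpha)\ln m}{2D_0}\quad\text{for }m_\star\le m\le N.
\end{equation}
Suppose the inequality fails for some $m$. Then there is a partition into $n\ge m$ groups whose average number of boundary links is less than $(1-\alpha)\ln n/D_0$. Put $d=(1-\alpha/2)\ln n/D_0$. Since $1-\alpha\le(1-\alpha/2)^2$, Markov's inequality shows that at least $\alpha n/2$ groups have at most $d$ boundary links. Among these, we can greedily choose at least $\alpha n/(2(d+1))$ groups with no links between them. Their boundaries are disjoint cuts, so they are reversed independently. Because $\pi(\cdot)$ is decreasing, (\ref{eq:pi}) gives
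\[
 \Pr(\mathcal{F}^c)\le\exp\Big(-\frac{\alpha n\,\pi(d)}{2(d+1)}\Big)
 =\exp\Big(-\frac{\alpha\eta_0\,n^{\alpha/2}}{4(d+1)^2}\Big).
\]
The right-hand side is less than $1/2$ for all $n$ beyond some $m_\star$. This proves (\ref{eq:necessary}).

In the first case of the theorem, choose $\alpha$ and $\epsilon$ so small that
\[
 \sigma\triangleq\frac{(1-\epsilon)(1-\alpha)D(\eta)}{2D_0}>1.
\]
For all but finitely many networks in the sequence, the $m$th term of the sum in (\ref{eq:Pu}) is at most $m^{-\sigma}$ when $m\ge m_\star$. Each term also tends to zero, by (\ref{eq:taukappa}) and $\kappa\to\infty$. Dominated convergence gives $P_u\to0$.

In the second case, tripling the links multiplies every $\tau_m$ by three. This has the same effect on $P_u$ as replacing $D_0$ by $3D_0>2D_0$, and the same argument applies.

\end{document}
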